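\documentclass[11pt,a4paper]{article}
\usepackage[total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ts}{\theta^\star}
\newcommand{\Br}[1]{B_{\mathrm{ridge},#1}}
\newcommand{\Bc}[1]{B_{\mathrm{cut},#1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\MM}{\mathfrak{M}}

\title{Fast rates and minimax optimality of naive imputation\\ in high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

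\begin{document}
\maketitle

\begin{abstract}
When each input entry is observed with probability $\rho$, zero imputation acts on a linear model as a ridge penalty $\lambda_\imp\propto(1-\rho)/\rho$. Ayme, Boyer, Dieuleveut and Scornet deduced a rate $1/\sqrt n$ for averaged SGD on imputed data, and argued that fast rates are out of reach. We show that the same algorithm, under the same assumptions, attains the rate $1/n$ on low-rank models. We then determine the optimal rate. For every spectral profile and every $\rho$, under mild conditions on the noise level and the sample size, the minimax risk is, up to constants, the complete-data minimax risk plus the worst-case ridge bias at penalty $\lambda_\imp(1+\sqrt{d/n})$. The lower bound applies to all predictors. The upper bound has no logarithmic factor, needs no moment beyond the second, and is attained in polynomial time by a linear function of the zero-imputed input.
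\end{abstract}

\section{Introduction}

Incomplete inputs are common in supervised learning, both in the training set and at prediction time. The cheapest remedy is to replace each missing entry by zero and to fit a linear predictor. This paper asks how accurate such a predictor can be, and whether a more elaborate treatment of missing values can do better.

\paragraph{Prediction with NA}
Constant imputation is consistent when followed by a universal learner \citep{josse2019}, but it biases linear predictors \citep{lemorvan2020}. For data missing completely at random (MCAR), \citet{ayme2023} identified this bias with a ridge bias, which is small for correlated high-dimensional inputs. Their main theorem bounds the risk of averaged stochastic gradient descent (SGD) at the rate $1/\sqrt n$. The extension to random features by \citet{ayme2024} has the same rate in high dimension. Both works attribute it to the many eigenvalues that imputation adds to the covariance matrix.

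Principal component regression (PCR) has been studied for bounded low-rank signals \citep{agarwal2019,agarwal2020}. The latter paper obtains the rate $1/n$, up to logarithms, when $n$, the dimension $d$ and the size of the test batch are comparable. Its method decomposes the test batch, and its bound at rank $r$ contains a term $r^3/(\rho^4\min(n,d))$. \citet{risebrow2026} find the minimax rates for a different task, the estimation of the coefficients in low-dimensional or sparse models.

\paragraph{High-dimensional linear models}
With complete data, the variance of SGD and of ridge regression depends on the \emph{squares} of the small eigenvalues \citep{dieuleveut2016,zou2021,tsigler2023}. \citet{zhao2026} exploits this to correct PCR for Gaussian designs with separated leading eigenvalues. With incomplete data, \citet{cai2021} recover the principal subspace of an unbalanced low-rank matrix once $\rho\sqrt{nd}$ exceeds logarithmic and rank factors. The same two phenomena govern our rates.

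\paragraph{Contributions}
We sharpen Theorem~4.1 of \citet{ayme2023}, without changing the algorithm or the assumptions, and obtain fast rates (Section~\ref{sec:sgd}). We then build a spectral estimator, with a risk bound that holds for any covariance matrix and any MCAR mechanism (Section~\ref{sec:pca}). Finally, we prove a matching lower bound for all predictors (Section~\ref{sec:minimax}). It shows that naive imputation is minimax optimal. It also shows that the imputation bias is not the whole cost of missing values: a second term appears when $d>n$. Proofs are in the Appendix.

\section{Background and motivation}\label{sec:setting}

\subsection{General setting and notations}

The training set comes from $n$ i.i.d.\ copies of a square-integrable pair $(X,Y)\in\R^d\times\R$. We write $\|u\|_M^2=u^\top Mu$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $s_j(A)$ is the $j$-th largest singular value of $A$. The symbols $\lesssim$ and $\asymp$ hide universal constants; $\lesssim_\alpha$ and $\asymp_\alpha$ hide constants depending only on $\alpha$.

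\paragraph{Missing values}
A mask $P\in\{0,1\}^d$ marks the observed entries, and $X_\imp=P\odot X$ is the zero-imputed input. Training and test points have i.i.d.\ masks.

\begin{assumption}[MCAR]\label{a:mcar}
$P$ is independent of $(X,Y)$, and $\rho_j:=\mathbb P(P_j=1)>0$ for all $j$.
\end{assumption}

The masks are called \emph{Ho-MCAR} if, in addition, the $P_j$ are i.i.d.\ with mean $\rho$.

\paragraph{Covariance matrix}
Let $\Sigma=\E XX^\top$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and eigenvectors $v_1,\dots,v_d$. We set $\lambda_j=0$ for $j>d$.

\begin{assumption}\label{a:L}
$\E X_j^2\le L^2$ for all $j$.
\end{assumption}

\paragraph{Risk}
Let $\ts$ be the minimizer of $\E(Y-\theta^\top X)^2$ of least norm, $R^\star$ the minimum, and $\epsilon=Y-X^\top\ts$. Let $\theta^\star_\imp$ minimize $R_\imp(\theta)=\E(Y-\theta^\top X_\imp)^2$. The \emph{imputation bias} is $B_\imp=R_\imp(\theta^\star_\imp)-R^\star$. We compare it with
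\[
\Br{\lambda}=\sum_j\frac{\lambda\lambda_j}{\lambda+\lambda_j}(v_j^\top\ts)^2,
\qquad
\Bc{\lambda}=\sum_j\min\Big(\lambda_j,\frac{\lambda^2}{\lambda_j}\Big)(v_j^\top\ts)^2 .
\]
Note that $\Bc{\lambda}\le2\Br{\lambda}\le2\lambda\|\ts\|^2$.

\paragraph{Imputation bias}
Let $\tilde X=(P_jX_j/\rho_j)_{j\le d}$. Linear functions of $\tilde X$ and of $X_\imp$ are the same. We have $\E[\tilde X\mid X,Y]=X$ and $\E\tilde X\tilde X^\top=\Sigma+\Gamma$. Here $\Gamma=\Sigma\odot\mathrm{Cov}\big((P_j/\rho_j)_j\big)$, and
\begin{equation}\label{eq:risk}
\E(Y-v^\top\tilde X)^2-R^\star=\|v-\ts\|_\Sigma^2+\|v\|_\Gamma^2,
\qquad 0\preceq\Gamma\preceq\Lambda_\imp I,
\end{equation}
where $\Lambda_\imp=L^2\|\mathrm{Cov}((P_j/\rho_j)_j)\|$ \citep[Propositions 3.1 and 3.7]{ayme2023}. Hence $B_\imp\le\Br{\Lambda_\imp}$. For Ho-MCAR masks, $\Gamma=\frac{1-\rho}\rho\mathrm{diag}(\Sigma)$, and $\Lambda_\imp$ equals
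\[
\lambda_\imp:=L^2\,\frac{1-\rho}{\rho}.
\]

\begin{example}[Low-rank model]\label{ex:low}
Suppose that the masks are Ho-MCAR, that $\E X_j^2=1$ for all $j$, and that $\Sigma$ has $r$ nonzero eigenvalues, all equal to $d/r$. Then $\|\ts\|^2=\frac rd\|\ts\|_\Sigma^2$ and $B_\imp=\Br{\lambda_\imp}$. With $\kappa$ and $\sigma$ as in Assumption~\ref{a:sgd} below, Corollary~4.4 of \citet{ayme2023} bounds the excess risk of SGD by a multiple of
\begin{equation}\label{eq:old}
\Big(\frac{1-\rho}{\rho}\,\frac rd+\frac{\kappa r}{\rho^2\sqrt n}\Big)\|\ts\|_\Sigma^2+\frac{\sigma^2}{\sqrt n}.
\end{equation}
\end{example}

\section{SGD on zero-imputed data}\label{sec:sgd}

\subsection{Algorithm}

Given $\theta_0$ and a step size $\gamma$, we set
\[
\theta_t=\theta_{t-1}+\gamma\,(Y_t-X_{\imp,t}^\top\theta_{t-1})X_{\imp,t},
\qquad \bar\theta_n=\frac1{n+1}\sum_{t=0}^n\theta_t .
\]

\subsection{Generalization bound}

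We keep the moment condition of \citet{ayme2023}.

\begin{assumption}\label{a:sgd}
With $G=\kappa\Tr(\Sigma)$, one has $\E[\|X\|^2XX^\top]\preceq G\Sigma$ and $\E[\epsilon^2\|X\|^2]\le\sigma^2G$.
\end{assumption}

\begin{theorem}\label{thm:sgd}
Let Assumptions~\ref{a:mcar} and \ref{a:sgd} hold, and let $\gamma\le1/(2G)$. Denote by $h_1\ge\dots\ge h_d$ the eigenvalues of $\E X_\imp X_\imp^\top$, and set
\[
\omega=\frac1{\gamma(n+1)},\qquad q=\max_j\min\Big(\frac{h_j}{\omega^2},\frac1{h_j}\Big).
\]
Then
\[
\E R_\imp(\bar\theta_n)-R^\star\le B_\imp+\Big(q\omega^2+\frac{2G}n\Big)\|\theta^\star_\imp-\theta_0\|^2+12\,qG\,\frac{\sigma^2+2\|\ts\|_\Sigma^2}n .
\]
\end{theorem}

One always has $q\le1/\omega$. With $\gamma=1/(G\sqrt n)$ and $n\ge4$, this inequality gives back Theorem~4.1 of \citet{ayme2023}. But $q$ is much smaller than $1/\omega$ when $\omega$ lies in a spectral gap. The proof follows the martingale analysis of \citet{bach2013}.

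\begin{corollary}\label{cor:sgd}
Let the masks be Ho-MCAR, let Assumptions~\ref{a:L} and \ref{a:sgd} hold, and suppose that $\E X_j^2\ge\ell^2>0$ for all $j$. Fix $r$ with $\lambda_r>0$. Take $\theta_0=0$, and choose $\gamma$ so that $\omega=\max\{2G/(n+1),\,\rho^2\sqrt{\lambda_r(\lambda_{r+1}+\lambda_\imp)}\}$. Then
\[
\E R_\imp(\bar\theta_n)-R^\star\lesssim\frac{L^2}{\ell^2}\Big(\lambda_\imp+\lambda_{r+1}+\frac G{\rho^2n}\Big)\|\ts\|^2+\frac G{\rho^2\lambda_r}\,\frac{\sigma^2+\|\ts\|_\Sigma^2}n .
\]
\end{corollary}

\subsection{Example}

In the low-rank model, Corollary~\ref{cor:sgd} gives
\begin{equation}\label{eq:new}
\E R_\imp(\bar\theta_n)-R^\star\lesssim\frac{1-\rho}\rho\,\frac rd\,\|\ts\|_\Sigma^2+\frac{\kappa r}{\rho^2n}\big(\sigma^2+\|\ts\|_\Sigma^2\big).
\end{equation}
Thus the $d-r$ eigenvalues created by imputation do not prevent fast rates, contrary to Remark~4.5 of \citet{ayme2023}. The bound still has a factor $\rho^{-2}$ in its last term, and it relies on a spectral gap. The next section removes both defects.

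\section{Spectral regression on zero-imputed data}\label{sec:pca}

We now replace Assumption~\ref{a:sgd} by a condition that involves no fourth moment.

\begin{assumption}\label{a:sb}
For some $\alpha\in(0,1]$, one has $\E|u^\top X|\ge\alpha\|u\|_\Sigma$ for all $u$. Moreover $\E[\epsilon^2\mid X]\le\sigma^2$.
\end{assumption}

Gaussian inputs satisfy the first condition with $\alpha=\sqrt{2/\pi}$. If $\E(u^\top X)^4\le\kappa\|u\|_\Sigma^4$ for all $u$ and $\E[\epsilon^2\mid X]\le\sigma^2$, then Assumptions~\ref{a:sgd} and \ref{a:sb} both hold, with $\alpha=\kappa^{-1/2}$. The linear model need not be well specified.

\subsection{Algorithm}

The estimator uses $\alpha$, the $\rho_j$, an integer $k\ge1$ and a penalty $\tau>0$. Set $\delta=\alpha/24$ and $N=\lfloor n/3\rfloor$. Split the rescaled inputs $\tilde X_i$ into three samples $(x_i)$, $(x_i')$, $(x_i'')$ of size $N$. Let $\bX,\bX'\in\R^{N\times d}$ have rows $x_i^\top$ and $x_i'^\top$. For weights $w,w'\in[0,1]^N$, with diagonal matrices $W,W'$, define
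\[
A=\begin{pmatrix}N^{-1}\,W'\bX'\bX^\top W\\[2pt] (\tau/N)^{1/2}\,\bX^\top W\end{pmatrix}\in\R^{(N+d)\times N}.
\]
Let the columns of $U$ and $V$ be the $2k$ leading left and right singular vectors of $A$. Let $U_i$ and $V_i$ be their $i$-th rows. The \emph{removed weight} is $\sum_i(1-w_i)+\sum_i(1-w_i')$.

\begin{enumerate}
\item \emph{Filtering.} Start with all weights equal to $1$. While $s_{2k}(A)>0$ and the removed weight is less than $\delta^2N$, set
\[
w_i\leftarrow w_i-t\|V_i\|^2,\qquad w_i'\leftarrow w_i'-t\|U_i\|^2\qquad(i\le N),
\]
and recompute $A,U,V$. Here $t$ is the largest value that keeps the weights nonnegative and the removed weight at most $\delta^2N$.
\item \emph{Features.} Let $\hat E\subset\R^d$ be the column space of $\bX^\top WV$, for the final $W$ and $V$.
\item \emph{Regression.} Let $\hat v$ minimize $\frac1N\sum_i(Y_i''-v^\top x_i'')^2+\tau\|v\|^2$ over $v\in\hat E$. Return $\hat\theta=(\hat v_j/\rho_j)_{j\le d}$.
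\end{enumerate}

Inside the loop, a zero weight gives a zero row of $U$ or $V$, so $t>0$. Every pass but the last sets a new weight to zero. The algorithm therefore needs at most $n$ singular value decompositions. It predicts by $\hat\theta^\top X_\imp$, with no retraining at test time.

Multiplying two independent samples, as in \citet{yata2010}, avoids the diagonal of the Gram matrix, which imputation inflates. The filtering step is adapted from robust mean estimation \citep{diakonikolas2016}. It removes the spurious singular values caused by sparse masks or heavy tails.

\subsection{Generalization bound}

\begin{theorem}\label{thm:pca}
Let Assumptions~\ref{a:mcar}, \ref{a:L} and \ref{a:sb} hold. There is $c\in(0,1)$, depending only on $\alpha$, such that for all $1\le k\le cn$ and all positive $\tau\ge\Lambda_\imp$,
\[
\E R_\imp(\hat\theta)-R^\star\lesssim_\alpha\Br{\tau}+\Bc{\bar\lambda}+\frac{\sigma^2k}n+\Big(1+\frac{\lambda_1}\tau\Big)\E[Y^2]\,e^{-cn},
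\]
where
\[
\bar\lambda=\lambda_{k+1}+\Big(\frac1n\sum_{j>k}\lambda_j^2\Big)^{1/2}+\tau\Big(1+\sqrt{\frac dn}\Big).
\]
\end{theorem}

The variance term is that of least squares on $k$ complete features. The masks enter only through $\tau$, and their components may be arbitrarily dependent. The last term is negligible once $n$ exceeds a multiple of $\log(2+\lambda_1/\tau)$; we omit it in the next two examples.

\subsection{Examples}

\begin{example}[Arbitrary covariance]
Let $\lambda\ge\tau(1+\sqrt{d/n})+\Tr(\Sigma)/(cn)$, and let $k$ be the number of eigenvalues above $\lambda$, or $1$ if there is none. Then $\bar\lambda\le3\lambda$, so
\[
\E R_\imp(\hat\theta)-R^\star\lesssim_\alpha\Br{\lambda}+\frac{\sigma^2}n\Big(1+\Tr\big(\Sigma(\Sigma+\lambda I)^{-1}\big)\Big).
\]
This is the usual bound for ridge regression, with the degrees of freedom of the \emph{complete} inputs. Missing values only impose a lower limit on $\lambda$.
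\end{example}

\begin{example}[Low-rank model]
In Example~\ref{ex:low} with $\rho<1$, take $k=r\le cn$ and $\tau=\lambda_\imp$. Since $\Bc{a+b}\le2\Bc{a}+2\Bc{b}$,
\[
\E R_\imp(\hat\theta)-R^\star\lesssim_\alpha B_\imp+\frac{\sigma^2r}n+\Big(\frac{1-\rho}\rho\Big)^2\frac{r^2}{nd}\,\|\ts\|_\Sigma^2 .
\]
If $r\lambda_\imp\le\min(n,d)$, the last term is at most $2B_\imp$. What remains is the imputation bias plus the complete-data rate. The bound vanishes when $r\ll\min(n,\rho d,\rho\sqrt{nd})$, whereas \eqref{eq:old} needs $r\ll\rho^2\sqrt n$.
\end{example}

\section{Minimax risk with Ho-MCAR missing inputs}\label{sec:minimax}

A \emph{spectral profile} is a nonincreasing sequence $(\mu_j)_{j\le d}$ with $L^2\le\mu_j\le dL^2/j$. We set $\mu_j=0$ for $j>d$. The upper constraint loses no generality, since Assumption~\ref{a:L} implies $\lambda_j\le dL^2/j$. The lower constraint keeps uncorrelated inputs in the model.

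Fix $\alpha\le\sqrt{2/\pi}$ and $\beta>0$. Let $\mathcal P$ be the set of laws of $(X,Y)$ that satisfy Assumptions~\ref{a:L} and \ref{a:sb}, with $\|\ts\|\le\beta$ and $\lambda_j\le\mu_j$ for all $j$. For Ho-MCAR masks, define
\[
\MM_\rho=\inf_{\hat f}\sup_{\mathcal P}\Big\{\E\big(Y-\hat f(X_\imp,P)\big)^2-R^\star\Big\}.
\]
The infimum is over all predictors trained on $(X_{\imp,i},P_i,Y_i)_{i\le n}$, linear or not. Finally, let
\[
\Phi=\min_{0\le k\le d}\Big\{\mu_{k+1}\beta^2+\frac{\sigma^2k}n\Big\},
\qquad T=\Big(\frac1n\sum_{j>n}\mu_j^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:minimax}
There is $C$, depending only on $\alpha$, such that the following holds if $n\ge C\log(2d)$ and $n\sigma^2\ge dL^2\beta^2$. For every spectral profile and every $\rho\in(0,1]$,
\begin{equation}\label{eq:minimax}
\MM_\rho\asymp_\alpha\min\Big\{\mu_1\beta^2,\ \Phi+T\beta^2+\lambda_\imp\Big(1+\sqrt{\frac dn}\Big)\beta^2\Big\}.
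\end{equation}
In particular,
\[
\MM_\rho\asymp_\alpha\MM_1+\min\Big\{\mu_1,\ \lambda_\imp\Big(1+\sqrt{\frac dn}\Big)\Big\}\beta^2 .
\]
The rate is attained by the estimator of Section~\ref{sec:pca} or by the null predictor. The lower bound holds for Gaussian data, with a universal constant, and without the condition $n\ge C\log(2d)$.
\end{theorem}

The quantity $dL^2\beta^2$ bounds the signal variance $\|\ts\|_\Sigma^2$. The condition on $\sigma$ says that this bound is at most $n$ times the noise variance.

\begin{example}
Let $dL^2\beta^2=\sigma^2=1$ and $\rho\le1/2$. For $\mu_j=\max(L^2,dL^2j^{-a})$ with $a\ge1$,
\[
\MM_\rho\asymp_\alpha\min\Big\{1,\ n^{-a/(a+1)}+\frac1{\rho d}+\frac1{\rho\sqrt{nd}}\Big\}.
\]
The case $a=1$ puts no constraint on the spectrum. For a model with $r\le\sqrt n$ spikes, take $\mu_j=dL^2/j$ for $j\le r$ and $\mu_j=L^2$ afterwards. Then $n^{-a/(a+1)}$ is replaced by $r/n$.
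\end{example}

One might expect $\MM_\rho$ to be of the order of $\MM_1$ plus the imputation bias. This is false. In the example, take $d=n^2$ and $\rho=n^{-3/2}$. Both $\MM_1$ and the imputation bias tend to zero, yet $\MM_\rho$ stays of order one. A test point has enough observed entries for prediction, but the training set does not reveal how to combine them.

\section{Discussion and conclusion}

The slow rate of earlier analyses is not a feature of zero imputation. SGD already has fast rates, and a linear function of the imputed input is minimax optimal among all predictors. Missing values cost a ridge penalty of order $\lambda_\imp(1+\sqrt{d/n})$.

Some limitations remain. Theorem~\ref{thm:minimax} leaves out nearly noiseless problems and samples of size smaller than $\log d$. It is a worst-case statement for Ho-MCAR masks, and nonlinear predictors can do better on particular laws, such as exactly low-rank ones \citep{ayme2024}. The spectral estimator needs the $\rho_j$ and a suitable $k$, and its constants are not optimized. We do not know whether a one-pass algorithm attains \eqref{eq:minimax} in all regimes.

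\appendix

\section{Stochastic gradient descent}

\subsection{Proof of Theorem~\ref{thm:sgd}}

In this appendix only, $x=X_\imp$ and $H=\E xx^\top$. Let $\xi=(Y-x^\top\theta^\star_\imp)x$, so that $\E\xi=0$.

We first recall two moment bounds from \citet{ayme2023}. By $\|x\|\le\|X\|$ and the Schur product theorem,
\[
\E[\|x\|^2xx^\top]\preceq\E[PP^\top]\odot\E[\|X\|^2XX^\top]\preceq GH .
\]
In particular $h_1\le G$. Next, $\|\theta^\star_\imp\|_H^2=\|\ts\|_\Sigma^2-B_\imp\le\|\ts\|_\Sigma^2$. Writing $Y=X^\top\ts+\epsilon$ then gives
\[
\E\|\xi\|^2\le3G(\sigma^2+2\|\ts\|_\Sigma^2)=:\nu .
\]

Let $\eta_t=\theta_t-\theta^\star_\imp$ and $g_t=\xi_t-x_tx_t^\top\eta_{t-1}$. Then $\eta_t=\eta_{t-1}+\gamma g_t$, and the conditional mean of $g_t$ given the past is $-H\eta_{t-1}$. With $e_t=\E\|\eta_t\|_H^2$, we have $\E\|g_t\|^2\le2\nu+2Ge_{t-1}$. As $2\gamma G\le1$,
\[
\E\|\eta_t\|^2\le\E\|\eta_{t-1}\|^2-\gamma e_{t-1}+2\gamma^2\nu .
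\]
Summing over $t$ gives $\sum_{t=1}^ne_{t-1}\le\|\eta_0\|^2/\gamma+2\gamma n\nu$. Therefore
\begin{equation}\label{eq:energy}
\sum_{t=1}^n\E\|g_t\|^2\le4n\nu+\frac{2G}\gamma\|\eta_0\|^2 .
\end{equation}

The vectors $\zeta_t=g_t+H\eta_{t-1}$ are martingale differences, with $\E\|\zeta_t\|^2\le\E\|g_t\|^2$. We have $\eta_t=(I-\gamma H)\eta_{t-1}+\gamma\zeta_t$. Setting $M_s=\gamma\sum_{i=0}^{s-1}(I-\gamma H)^i$, we obtain
\[
\bar\theta_n-\theta^\star_\imp=\omega M_{n+1}\eta_0+\frac1{n+1}\sum_{t=1}^nM_{n+1-t}\,\zeta_t .
\]
For $s\le n+1$, the eigenvalues of $M_s$ lie in $[0,\min(1/\omega,1/h_j)]$, so $M_sHM_s\preceq qI$. The summands are orthogonal in $L^2$. By \eqref{eq:energy} and $q\omega\le1$,
\[
\E\|\bar\theta_n-\theta^\star_\imp\|_H^2\le q\omega^2\|\eta_0\|^2+\frac{4q\nu}n+\frac{2G}n\|\eta_0\|^2 .
\]
It remains to use $R_\imp(\theta)-R^\star=B_\imp+\|\theta-\theta^\star_\imp\|_H^2$. \qed

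\subsection{Proof of Corollary~\ref{cor:sgd}}

Here $H=\rho^2(\Sigma+\Gamma)$. By Weyl's inequalities, $h_j\ge\rho^2\lambda_r$ for $j\le r$, and $h_j\le\rho^2(\lambda_{r+1}+\lambda_\imp)$ for $j>r$. The choice of $\omega$ thus gives $q\le1/(\rho^2\lambda_r)$. Together with $q\le1/\omega$, this yields
\[
q\omega^2\le2G/n+\rho^2(\lambda_{r+1}+\lambda_\imp).
\]
By \eqref{eq:risk}, $\frac{1-\rho}\rho\ell^2\|\rho\theta^\star_\imp\|^2\le B_\imp\le\lambda_\imp\|\ts\|^2$. Hence $\|\theta^\star_\imp\|^2\le L^2\|\ts\|^2/(\ell^2\rho^2)$; for $\rho=1$, take $\theta^\star_\imp=\ts$. Substituting in Theorem~\ref{thm:sgd} concludes the proof. \qed

\section{Spectral regression}

\subsection{Preliminary lemmas}

The first lemma is a weighted form of the small-ball method \citep{km2015}. Call $w\in[0,1]^N$ \emph{admissible} if $\sum_i(1-w_i)\le\delta^2N$, and set $p_N=e^{-2\delta^4N}$.

\begin{lemma}\label{lem:sb}
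Let $g,g_1,\dots,g_N$ be i.i.d.\ vectors with $S=\E gg^\top$. Let $F\succ0$ satisfy $S\preceq F$ and $\Tr(F^{-1}S)\le2\delta^2N$. With probability at least $1-p_N$, for all $u$ and all admissible $w$,
\[
\frac1N\sum_iw_i|g_i^\top u|\ge\E|g^\top u|-6\delta\|u\|_F .
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\|u\|_F\le1$. Let $\phi(t)=\min(|t|,1/\delta)$. Since $|t|-\phi(t)\le\delta t^2/4$, we have $\E\phi(g^\top u)\ge\E|g^\top u|-\delta/4$. Let
\[
Z=\sup_{\|u\|_F\le1}\Big\{\E\phi(g^\top u)-\frac1N\sum_i\phi(g_i^\top u)\Big\}.
\]
Symmetrization and contraction give $\E Z\le2\sqrt{\Tr(F^{-1}S)/N}\le2\sqrt2\,\delta$. By the bounded differences inequality, $Z\le\E Z+\delta$ with probability at least $1-p_N$. Finally, $\frac1N\sum_iw_i|g_i^\top u|\ge\frac1N\sum_i\phi(g_i^\top u)-\delta$, and $\frac14+2\sqrt2+2\le6$.
\end{proof}

The second lemma bounds an empirical covariance after a few points are deleted. Related statements appear in \citet{charikar2017} and \citet{le2017}.

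\begin{lemma}\label{lem:trim}
Let $g_1,\dots,g_N$ be i.i.d.\ with second moment matrix $S$, and let $\eta\in(0,1)$. There is a random set $J\subset\{1,\dots,N\}$ with $|J^c|\le\eta N$ and
\[
\E\Big\|\frac1N\sum_{i\in J}g_ig_i^\top\Big\|\le\frac{51}\eta\Big(\|S\|+\frac{\Tr S}N\Big).
\]
\end{lemma}

\begin{proof}
Let $\Delta=\max_{\|a\|_\infty\le1}\|\sum_ia_ig_i\|=\max_{\|u\|\le1}\sum_i|g_i^\top u|$. Symmetrization and the contraction principle \citep[Theorem 4.12]{lt1991} give
\[
(\E\Delta^2)^{1/2}\le N\|S\|^{1/2}+4(N\Tr S)^{1/2}.
\]
The Pietsch factorization theorem \citep[see][]{tropp2009} provides a probability vector $(p_i)$ such that $\|\sum_ia_ig_i\|^2\le\frac\pi2\Delta^2\sum_ip_ia_i^2$ for all $a\in\R^N$. The set $J=\{i:p_i\le1/(\eta N)\}$ satisfies $|J^c|\le\eta N$ and $\|\sum_{i\in J}g_ig_i^\top\|\le\pi\Delta^2/(2\eta N)$. For a measurable choice, take a set of allowed size that minimizes this norm.
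\end{proof}

The third lemma shows that the filter finds the rows and columns to be deleted.

\begin{lemma}\label{lem:lev}
Let $U,V$ contain the $2k$ leading singular vectors of a matrix $A$. Let $Q_1,Q_2$ be orthogonal projectors, and $\bar Q_i=I-Q_i$. If $s_{2k}(A)>16\,s_{k+1}(Q_1AQ_2)$, then
\[
\Tr(U^\top\bar Q_1U)+\Tr(V^\top\bar Q_2V)\ge k/4 .
\]
\end{lemma}

\begin{proof}
Let $s=s_{2k}(A)$. Write $A=UDV^\top+A'$, with $D\succeq sI$, $U^\top A'=0$, $A'V=0$ and $\|A'\|\le s$. Then
\[
U^\top Q_1AQ_2V=(U^\top Q_1U)\,D\,(V^\top Q_2V)+U^\top\bar Q_1A'\bar Q_2V .
\]
Let $E_1,E_2\subset\R^{2k}$ be spanned by the eigenvectors of $U^\top\bar Q_1U$ and of $V^\top\bar Q_2V$ with eigenvalues at most $1/4$. Let $m_1,m_2$ be their codimensions. The vectors $z\in E_2$ with $DV^\top Q_2Vz\in E_1$ form a subspace of dimension at least $2k-m_1-m_2$.

On such a vector, the first term above has norm at least $\frac9{16}s\|z\|$. The second has norm at most $s\|\bar Q_2Vz\|\le\frac12s\|z\|$. So $Q_1AQ_2$ has at least $2k-m_1-m_2$ singular values not smaller than $s/16$. The hypothesis forces $m_1+m_2\ge k$, and each of these eigenvalues adds more than $1/4$ to the traces.
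\end{proof}

\subsection{Proof of Theorem~\ref{thm:pca}}

Take $c=\delta^4/4$. Since $1\le k\le cn$, we have $N\ge n/4$, $k\le\delta^2N$ and $p_N\le e^{-cn}$. Let $K=\Sigma+\tau I$, so that $\E\tilde X\tilde X^\top\preceq K$. Let $\Pi$ be the projector onto the span of $(v_j)_{j>k}$, and $K_>=\Pi K$. With $\lambda=2\bar\lambda$,
\begin{equation}\label{eq:tail}
\tau\le\lambda,\qquad\|K_>\|\le\lambda,\qquad\Tr(K_>^2)\le N\lambda^2 .
\end{equation}
Jensen's inequality and Assumption~\ref{a:sb} give, for all $u$,
\begin{equation}\label{eq:l1}
\E|u^\top\tilde X|\ge\E|u^\top X|\ge\alpha\big(\|u\|_K-\sqrt\tau\|u\|\big).
\end{equation}
The weights computed by the algorithm are admissible, and $6\delta=\alpha/4$. Unless stated otherwise, $w,w',A,V$ denote their final values. For $b\in\R^N$, set $e(b)=\bX^\top Wb/\sqrt N$.

\paragraph{Step 1: the first sample represents every parameter}
Apply Lemma~\ref{lem:sb} to the $x_i$, with $F=K+(\lambda/\delta)^2K^{-1}$. This is allowed because, by \eqref{eq:tail},
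\[
\Tr(F^{-1}K)=\sum_{j\le d}\frac{(\lambda_j+\tau)^2}{(\lambda_j+\tau)^2+\lambda^2/\delta^2}\le k+\delta^2N .
\]
Call the resulting event $\Omega_1$. Let $\|u\|_{K^{-1}}\le1$. Then $\|u\|_F\le\|u\|_K+\lambda/\delta$. Also $\|u\|^2\le\|u\|_K$, so $\sqrt\tau\|u\|\le\frac14\|u\|_K+\lambda$. On $\Omega_1$, \eqref{eq:l1} therefore gives
\[
\frac1N\sum_iw_i|x_i^\top u|\ge\frac\alpha2\|u\|_K-7\lambda .
\]
Fix $\theta\in\R^d$ and set $m=\frac2\alpha\|\theta\|_{K^{-1}}$, so that $\theta^\top u\le\frac{\alpha m}2\|u\|_K$. By the minimax theorem for bilinear forms,
\[
\min_{\|a\|_\infty\le m}\Big\|\theta-\frac1N\sum_iw_ia_ix_i\Big\|_K
=\max_{\|u\|_{K^{-1}}\le1}\Big\{\theta^\top u-\frac mN\sum_iw_i|x_i^\top u|\Big\}\le7\lambda m .
\]
Taking $b=a/\sqrt N$, we obtain on $\Omega_1$ a vector $b$ such that
\begin{equation}\label{eq:rep}
\|b\|\le m,\qquad\|\theta-e(b)\|_K\le7\lambda m .
\end{equation}

\paragraph{Step 2: the filtered matrix has few large singular values}
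Let $\eta=\delta^2/40$. Apply Lemma~\ref{lem:trim} to the vectors $K_>^{1/2}x_i$, whose second moment matrix is at most $K_>^2$. Write $\bX_J$ for the rows of $\bX$ in the resulting set $J$. By \eqref{eq:tail},
\[
\Theta:=\frac1N\|\bX_JK_>\bX_J^\top\|\quad\text{satisfies}\quad\E\Theta\lesssim_\alpha\lambda^2 .
\]
Conditionally on $\bX$, apply the lemma again to the vectors $\bX_J\Pi x_i'/\sqrt N$. They have dimension at most $N$, and their second moment matrix has norm at most $\Theta$. We obtain a set $J'$ such that
\[
\Theta':=\frac1{N^2}\|\bX'_{J'}\Pi\bX_J^\top\|^2\quad\text{satisfies}\quad\E\Theta'\lesssim_\alpha\lambda^2 .
\]

Let $Q_1$ keep the rows of $A$ in $J'$ and the last $d$ rows. Let $Q_2$ keep the columns in $J$. Split $\bX^\top=(I-\Pi)\bX^\top+\Pi\bX^\top$ in both blocks of $A$. The first part gives a matrix of rank at most $k$. Since $\tau\Pi\preceq K_>$, the second part gives, for any weights in $[0,1]$,
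\[
s_{k+1}(Q_1AQ_2)^2\le\Theta+\Theta' .
\]

Suppose that the final matrix satisfies $s_{2k}(A)>16\sqrt{\Theta+\Theta'}$. Decreasing the weights multiplies $A$ on both sides by contractions, so the same inequality held at every pass. In particular, the loop ended with removed weight $\delta^2N$. A pass removes at most $4kt$ in total. By Lemma~\ref{lem:lev}, it removes at least $kt/4$ from the weights $(w_i)_{i\notin J}$ and $(w_i')_{i\notin J'}$. These weights thus lose at least $\delta^2N/16$ overall. This is impossible, since there are at most $\delta^2N/20$ of them. Hence
\begin{equation}\label{eq:filter}
\E\,s_{2k}(A)^2\lesssim_\alpha\lambda^2 .
\end{equation}

\paragraph{Step 3: the features approximate every parameter}
Define
\[
\hat\lambda^2=\lambda^2+\frac{\Tr(\bX K_>\bX^\top)}{\delta^2N^2},\qquad S_0=\frac1N\bX K\bX^\top .
\]
By \eqref{eq:tail}, $\E\hat\lambda^2\lesssim_\alpha\lambda^2$. The matrix $S_0$ is the sum of two positive semidefinite matrices, one of rank at most $k$ and one of trace at most $\delta^2N\hat\lambda^2$. So $F=S_0+\hat\lambda^2I$ satisfies $\Tr(F^{-1}S_0)\le k+\delta^2N$.

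Conditionally on $\bX$, apply Lemma~\ref{lem:sb} with this $F$ to the vectors $g_i=\bX x_i'/\sqrt N$. Call the resulting event $\Omega_2$. For $u=Wb$, we have $g_i^\top u=x_i'^\top e(b)$ and $\|u\|_F\le\|e(b)\|_K+\hat\lambda\|b\|$. On $\Omega_2$, \eqref{eq:l1} gives, for all $b$,
\[
\frac{3\alpha}4\|e(b)\|_K\le\frac1N\sum_iw_i'|x_i'^\top e(b)|+\sqrt\tau\|e(b)\|+\frac\alpha4\hat\lambda\|b\| .
\]
The first two terms on the right are at most the norms of the two blocks of $Ab$. Therefore
\begin{equation}\label{eq:dom}
\|e(b)\|_K\le\frac2\alpha\|Ab\|+\hat\lambda\|b\| .
\end{equation}

Take $b$ from \eqref{eq:rep}, and write $b=b_1+b_2$ with $b_1=VV^\top b$. Then $e(b_1)\in\hat E$, $\|b_2\|\le m$ and $\|Ab_2\|\le s_{2k}(A)\,m$. Applying \eqref{eq:dom} to $b_2$, we get on $\Omega_1\cap\Omega_2$
\[
\|\theta-e(b_1)\|_K\le\Big(7\lambda+\frac2\alpha s_{2k}(A)+\hat\lambda\Big)m .
\]
Let $v$ be the point of $\hat E$ closest to $\theta$ in the norm $\|\cdot\|_K$. We always have $\|\theta-v\|_K\le\|\theta\|_K$. With \eqref{eq:filter}, it follows that
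\begin{equation}\label{eq:approx}
\E\|\theta-v\|_K^2\lesssim_\alpha\lambda^2\|\theta\|_{K^{-1}}^2+p_N\|\theta\|_K^2 .
\end{equation}

Set $\mathcal E(u)=\|u-\ts\|_\Sigma^2+\tau\|u\|^2$. It dominates the excess risk in \eqref{eq:risk}, and $\mathcal E(u+u')\le2\mathcal E(u)+2\|u'\|_K^2$. Choose $\theta=\sum_{j:\lambda_j>\lambda}(v_j^\top\ts)v_j$. Since $\tau\le\lambda$,
\[
\mathcal E(\theta)+\lambda^2\|\theta\|_{K^{-1}}^2\le\Bc{\lambda}+2\Br{\tau},\qquad\|\theta\|_K^2\le2\E Y^2 .
\]
As $\Bc{\lambda}\le4\Bc{\bar\lambda}$, \eqref{eq:approx} yields
\begin{equation}\label{eq:comp}
\E\,\mathcal E(v)\lesssim_\alpha\Br{\tau}+\Bc{\bar\lambda}+p_N\E Y^2 .
\end{equation}

\paragraph{Step 4: regression on the features}
Condition on the first two samples. Let $\hat K=\frac1N\sum_ix_i''x_i''^\top+\tau I$, and let $\Omega_3$ be the event that $\|u\|_K\le\frac2\alpha\|u\|_{\hat K}$ for all $u\in\hat E$. Define $\Omega_3^{(i)}\subset\Omega_3$ in the same way, with the $i$-th term deleted from $\hat K$.

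Apply Lemma~\ref{lem:sb} in the space $\hat E$, of dimension at most $2k\le2\delta^2N$. Take for $F$ the restriction of $K$, and take all weights equal to $1$ except for a zero at $i$. With \eqref{eq:l1}, this gives
\[
\frac{3\alpha}4\|u\|_K\le\frac1N\sum_{l\ne i}|x_l''^\top u|+\sqrt\tau\|u\|\qquad(u\in\hat E).
\]
By the Cauchy--Schwarz inequality, $\Omega_3^{(i)}$ therefore has probability at least $1-p_N$.

Write $Y_i''-v^\top x_i''=\epsilon_i+\zeta_i$, where $\epsilon_i$ is the complete-data residual. Then $\E\zeta_i^2=\|v-\ts\|_\Sigma^2+\|v\|_\Gamma^2$. Let $\Xi$ be the supremum of $\frac1N\sum_i\epsilon_ix_i''^\top u$ over $u\in\hat E$ with $\|u\|_K\le1$. We have $\E[\epsilon\tilde X]=0$ and $\E[\epsilon^2\tilde X\tilde X^\top]\preceq\sigma^2K$. Expanding in a $K$-orthonormal basis of $\hat E$ gives $\E\Xi^2\le2k\sigma^2/N$. For $u=\hat v-v$, the normal equations give
\[
\|u\|_{\hat K}^2=\frac1N\sum_i(\epsilon_i+\zeta_i)x_i''^\top u-\tau v^\top u
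\le\Xi\|u\|_K+\Big(\frac1N\sum_i\zeta_i^2+\tau\|v\|^2\Big)^{1/2}\|u\|_{\hat K}.
\]
Hence $\E[\mathcal E(\hat v)\mathbf 1_{\Omega_3}]\lesssim_\alpha\mathcal E(v)+\sigma^2k/N$.

Outside $\Omega_3$, we use $\mathcal E(\hat v)\le2\E Y^2+2(\lambda_1+\tau)\|\hat v\|^2$. Comparing $\hat v$ with $0$ gives $\tau\|\hat v\|^2\le\frac1N\sum_i(Y_i'')^2$. Since $\Omega_3^{(i)}$ is independent of $Y_i''$, we have $\E[(Y_i'')^2\mathbf 1_{\Omega_3^c}]\le p_N\E Y^2$. Thus
\[
\E[\mathcal E(\hat v)\mathbf 1_{\Omega_3^c}]\le4(1+\lambda_1/\tau)\,p_N\E Y^2 .
\]
Adding the two bounds and using \eqref{eq:comp} proves the theorem. \qed

\section{Minimax risk}

\subsection{Proof of the upper bound in Theorem~\ref{thm:minimax}}

The null predictor has excess risk at most $\mu_1\beta^2$. Let $k^\star$ attain the minimum in $\Phi$. If $k^\star=0$, there is nothing more to prove. Otherwise $\Phi\ge\sigma^2/n$, and we apply Theorem~\ref{thm:pca} with
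\[
k=\min(k^\star,\lfloor cn\rfloor),\qquad\tau=\max\big(\lambda_\imp,\,L^2/(n^2d)\big).
\]
For $C$ large enough, $k\ge1$. If $k<k^\star$, then
\[
\mu_{k+1}\beta^2\le\frac{dL^2\beta^2}{cn}\le\frac{\sigma^2}c\le\frac{\sigma^2k^\star}{c^2n}.
\]
So $\mu_{k+1}\beta^2+\sigma^2k/n\lesssim_\alpha\Phi$ in both cases. Next, $\bar\lambda\le2\mu_{k+1}+T+\tau(1+\sqrt{d/n})$, and both bias terms are at most $2\bar\lambda\beta^2$. Replacing $\tau$ by $\lambda_\imp$ in this bound costs at most a multiple of $L^2\beta^2/n^2\le\sigma^2/n$. Finally, the exponential term is at most $(1+n^2d^2)(n+1)\sigma^2e^{-cn}$. This is $\lesssim_\alpha\sigma^2/n$ when $n\ge C\log(2d)$ and $C$ is large enough. \qed

\subsection{A hidden spike}

Let $\omega$ be a vector of independent uniform signs that indexes the law of a training set $\mathcal D$. Set $M_j=\E[\omega_j\mid\mathcal D,\omega_{-j}]$. Let $p_\pm$ be the densities of $\mathcal D$ given $\omega_{-j}$ and $\omega_j=\pm1$. As in Assouad's method,
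\begin{equation}\label{eq:assouad}
\E M_j^2=\E\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\E\int(\sqrt{p_+}-\sqrt{p_-})^2\le\E\,\KL(p_+,p_-).
\end{equation}

The next lemma hides the signal in a spike with unknown signs. For complete isotropic data, the threshold $\sqrt{d/n}$ is known from Gaussian mixtures \citep{ndaoud2022}.

\begin{lemma}\label{lem:spike}
Let $\nu_1,\dots,\nu_p>0$, $\bar\nu=\max_j\nu_j$, $S=\sum_j\nu_j^2$ and $\varrho\in(0,1]$. Suppose that
\[
\sigma^2\ge\bar\nu\beta^2,\qquad25\bar\nu\le\lambda\le\min\Big\{\frac S{\bar\nu},\ \frac1{10\varrho}\sqrt{\frac Sn}\Big\}.
\]
Set $a_j=\nu_j\sqrt{\lambda/S}$ and
\[
U_j=\omega_ja_jZ+\sqrt{\nu_j}\,\xi_j,\qquad\theta_j=\beta\omega_ja_j/\sqrt\lambda,\qquad Y=\theta^\top U+\sigma\xi_0,
\]
where $Z,\xi_0,\dots,\xi_p$ are independent standard Gaussian variables. Suppose that each $U_j$ is observed independently with probability $\varrho$, in the $n$ training points and in the test point. Then, on average over $\omega$, every predictor has excess risk at least $\lambda\beta^2/100$.
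\end{lemma}

Note that $\|\theta\|=\beta$. Given $\omega$, the covariance matrix of $U$ is $\mathrm{diag}(\nu)$ plus a rank-one matrix of norm $\lambda$.

\begin{proof}
Let $t_j=a_j^2/\nu_j=\lambda\nu_j/S\le1$, so that $\sum_jt_j^2=\lambda^2/S$.

\emph{Training set.} Fix $\omega_{-j}$. In each training point, reveal $Z$ and all $U_l$ with $l\ne j$; this can only increase the divergence in \eqref{eq:assouad}. If $U_j$ is missing, the law of the point does not depend on $\omega_j$. Indeed, $\theta_jU_j$ is a fixed multiple of $a_jZ+\sqrt{\nu_j}\,\omega_j\xi_j$. If $U_j$ is observed, the chain rule gives the divergence
\[
2t_j+\frac{2\theta_j^2\,\E U_j^2}{\sigma^2}\le2t_j+4t_j\frac{\beta^2\nu_j^2}{\lambda\sigma^2}\le6t_j .
\]
Hence $\E M_j^2\le6n\varrho t_j$.

\emph{Test point.} Fix $|z|\le1$ and let $s_j=z\sqrt{t_j}$. Let $\mathbb Q_z$ be the joint law of $\mathcal D$, the test mask and the observed test entries, given that the test point has $Z=z$. Let $\bar{\mathbb Q}_z$ be the same law when the test point uses fresh independent signs. Under $\bar{\mathbb Q}_z$, the variables $U_j/\sqrt{\nu_j}$ are independent of each other and of $\mathcal D$, with laws $\pi_j=\frac12\mathcal N(s_j,1)+\frac12\mathcal N(-s_j,1)$. In particular $\bar{\mathbb Q}_z=\bar{\mathbb Q}_{-z}$.

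In the true model, condition on $Z=z$, $\mathcal D$, $\omega_{-j}$ and the test entries before $j$. Then $U_j/\sqrt{\nu_j}$ has density $y\mapsto1+M_j\tanh(s_jy)$ with respect to $\pi_j$. Its $\chi^2$ divergence from $\pi_j$ is at most $M_j^2s_j^2(1+s_j^2)\le2t_jM_j^2$. The chain rule and the convexity of the divergence give
\[
\KL(\mathbb Q_z,\bar{\mathbb Q}_z)\le\varrho\sum_j2t_j\,\E M_j^2\le\frac{12n\varrho^2\lambda^2}S\le\frac18 .
\]
By Pinsker's inequality, $\mathbb Q_z$ and $\mathbb Q_{-z}$ are at total variation distance at most $1/2$. So any statistic $g$ satisfies $\E_{\mathbb Q_z}(g-z)^2+\E_{\mathbb Q_{-z}}(g+z)^2\ge z^2$. Integrating over $z$,
\[
\E(g-Z)^2\ge\tfrac12\E[Z^2\mathbf 1_{|Z|\le1}]\ge0.09 .
\]
Finally, $\E(\theta^\top U-\beta\sqrt\lambda Z)^2\le\beta^2\bar\nu\le\beta^2\lambda/25$. By the triangle inequality, every predictor is at $L^2$ distance at least $(0.3-0.2)\beta\sqrt\lambda$ from $\theta^\top U$.
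\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:minimax}}

We bound $\MM_\rho$ from below by each term of \eqref{eq:minimax} in turn. All models have centered Gaussian inputs and independent $\mathcal N(0,\sigma^2)$ noise, so Assumption~\ref{a:sb} holds.

We use the following embedding. Given a latent vector $U$ and integers $m_j$ with $\sum_jm_j\le d$, let $X$ consist of $m_j$ copies of each $U_j/\sqrt{m_j}$, padded with zeros. This map is an isometry, so it preserves the nonzero eigenvalues and the norm of the parameter. Assumption~\ref{a:L} holds if $\E U_j^2\le m_jL^2$. Revealing $U$ to the predictor can only decrease the minimax risk.

\paragraph{Step 1: the term $\Phi$}
Fix $1\le k\le d$. Let $U\sim\mathcal N(0,\nu I_k)$ with $\nu=\mu_k/2$, and let $m_j=\lfloor d/k\rfloor$. Then $\nu\le dL^2/(2k)\le m_jL^2$. Take $\theta=t\omega$ with $t^2=\min\{\beta^2/k,\sigma^2/(4n\nu)\}$. By \eqref{eq:assouad}, $\E M_j^2\le2n\nu t^2/\sigma^2\le1/2$. The test input is independent of $\omega$, so
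\[
\MM_\rho\ge\nu t^2\sum_j(1-\E M_j^2)\ge\frac18\min\Big\{\mu_k\beta^2,\frac{\sigma^2k}n\Big\}.
\]
Let $k_0$ be the largest $k\le d$ with $\sigma^2k/n\le\mu_k\beta^2$, or $0$ if there is none. The bound at $k_0$ gives $\MM_\rho\gtrsim\sigma^2k_0/n$, and the bound at $k_0+1$ gives $\MM_\rho\gtrsim\mu_{k_0+1}\beta^2$. Each is trivial when its index is outside $\{1,\dots,d\}$. Hence $\MM_\rho\gtrsim\Phi$.

\paragraph{Step 2: the imputation bias}
Let $m=\lfloor\min(1/\rho,\mu_1/L^2)\rfloor$, so $1\le m\le d$. Take $X_1=\dots=X_m\sim\mathcal N(0,L^2)$, the other inputs zero, and $X^\top\ts=\beta\sqrt m\,X_1$. With probability $(1-\rho)^m$, all $m$ entries are missing. Thus $\MM_\rho\ge(1-\rho)^mmL^2\beta^2$. If $\rho>1/2$, then $m=1$. If $\rho\le1/2$, then $(1-\rho)^m\ge1/4$. In both cases
\[
\MM_\rho\ge\tfrac18\min(\mu_1,\lambda_\imp)\beta^2 .
\]

If $d\le n$, then $T=0$ and $\sqrt{d/n}\le1$, and the proof is complete. Assume from now on that $d>n$. Then $L^2\beta^2\le\mu_{n+1}\beta^2\le\sigma^2$, and so $\Phi\ge\mu_{n+1}\beta^2$. Steps 3 and 4 apply Lemma~\ref{lem:spike} with $\bar\nu\le\mu_{n+1}$, so its condition on $\sigma$ holds. We may also assume $\lambda\ge25\bar\nu$ in both steps. Otherwise $\lambda\beta^2\le25\Phi$, and Step~1 already gives $\MM_\rho\gtrsim\lambda\beta^2$.

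\paragraph{Step 3: the term $\lambda_\imp\sqrt{d/n}$}
Take $X=U$, $p=d$, $\varrho=\rho$, $\nu_j=L^2/2$ and
\[
\lambda=\min\Big\{\frac{\mu_1}2,\ \frac{L^2}{20\rho}\sqrt{\frac dn}\Big\}.
\]
Here $S=dL^4/4$ and $S/\bar\nu=dL^2/2\ge\lambda$, so Lemma~\ref{lem:spike} applies. We have $\E X_j^2=L^2/2+\lambda/d\le L^2$. The largest eigenvalue is $\lambda+L^2/2\le\mu_1$, and the others equal $L^2/2$. The model thus belongs to $\mathcal P$, and
\[
\MM_\rho\gtrsim\min\big\{\mu_1,\lambda_\imp\sqrt{d/n}\big\}\beta^2 .
\]

\paragraph{Step 4: the term $T$}
Let $m_j=\lceil\mu_j/L^2\rceil\le2\mu_j/L^2$. Let $p\le d$ be the largest index with $\sum_{n<j\le p}m_j\le d$; note that $p>n$. If $p<d$, then $\sum_{n<j\le p+1}\mu_j\ge dL^2/2$, and so
\[
\sum_{j>p}\mu_j^2\le\int_0^\infty\min\Big(\mu_{p+1},\frac{dL^2}x\Big)^2dx=2\mu_{p+1}dL^2\le4\sum_{n<j\le p+1}\mu_j^2\le8\sum_{n<j\le p}\mu_j^2 .
\]
Take latent coordinates indexed by $n<j\le p$, with $\nu_j=\mu_j/2$. Whether or not $p<d$, we have $S\ge nT^2/36$. Apply Lemma~\ref{lem:spike} with $\varrho=1$ and $\lambda=\min\{\mu_1/2,\frac1{10}\sqrt{S/n}\}$. This is allowed because $\lambda\bar\nu\le\lambda^2\le S$.

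We have $\E U_j^2\le2\nu_j\le m_jL^2$. The largest eigenvalue is at most $\lambda+\bar\nu\le\mu_1$. By interlacing, the $(i+1)$-th eigenvalue is at most $\mu_{n+i}\le\mu_{i+1}$. The embedded model therefore belongs to $\mathcal P$, and $\MM_\rho\gtrsim\min(\mu_1,T)\beta^2$.

The four bounds together give the lower bound in \eqref{eq:minimax}. The second display of the theorem follows by comparing \eqref{eq:minimax} with its case $\rho=1$. \qed

\end{document}
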